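\documentclass[reqno,tbtags]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\trn}{\mathrm{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sign}

\begin{document}
\title{On the Steering of Bell-Diagonal States by General Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether general measurements (POVMs) can steer a quantum state that projective measurements cannot steer.
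Let $\rho_T$ be a two-qubit state with maximally mixed marginals and correlation matrix $T$.

Our main result is that $\rho_T$ has a local hidden state model for all POVMs if and only if it has one for projective measurements, that is, if and only if the mean of $|Te|$ over the unit sphere is at most $\frac12$.
This settles the question for all Bell-diagonal states.
The proof rests on an extension theorem which holds on every symmetric probability space and in every dimension.
The same theorem determines the unital qubit channels that make all POVMs jointly measurable, and it extends each projective local hidden variable model of $\rho_T$ to POVMs on one side.
We also show that, for an arbitrary state, POVMs give no advantage if the trusted party tests only two observables.
\end{abstract}

\maketitle

\section{Introduction}
We compare general and projective measurements in quantum steering, in the following setting.
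Let $\rho$ be a state on $\dC^q\otimes\dC^d$.
The first party performs a \emph{POVM}, that is, a finite family $(E_1,\dotsc,E_k)$ of positive semidefinite $q\times q$-matrices with sum $I$.
It is called \emph{projective} if all $E_i$ are projections.
The second party tests Hermitian $d\times d$-matrices $B_1,\dotsc,B_g$.
The observed data are given by the linear map
\begin{equation}\label{defL}
 L(E):=\bigl(\tr\rho(E\otimes I),\ \tr\rho(E\otimes B_1),\dotsc,\tr\rho(E\otimes B_g)\bigr)\in\dR^{1+g}.
\end{equation}
The states of the second party are represented by the compact convex set
\[
 K:=\{(\tr\tau B_1,\dotsc,\tr\tau B_g)\colon \tau\text{ is a state on }\dC^d\}.
\]
A \emph{local hidden state model}, briefly a \emph{model}, for a class of POVMs consists of a probability space $(\Omega,\lambda)$ and a measurable map $X\colon\Omega\to K$ with the following property.
For each POVM $(E_i)$ of the class there are measurable functions $p_i\geq0$ with $\sum_ip_i=1$ such that
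\begin{equation}\label{model}
 L(E_i)=\int_\Omega p_i\,(1,X)\,\dif\lambda,\qquad i=1,\dotsc,k.
\end{equation}
Thus we have a family of truncated moment problems which must be solved by decomposing one and the same measure.
For a two-qubit state, unless stated otherwise, the $B_l$ are the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$.
Then $K$ is the unit ball of $\dR^3$, and \eqref{model} is the usual notion of \cite{WJD}.
A state without a model is called \emph{steerable}.

Does a model for projective measurements imply the existence of a model for all POVMs?
On the basis of numerical computations, Nguyen, Nguyen and G\"uhne \cite{NNG} conjectured that it does for all two-qubit states.
The basic test class consists of the states with maximally mixed marginals,
\begin{equation}\label{Tstate}
 \rho_T=\frac14\Bigl(I\otimes I+\sum\nolimits_{j,l=1}^3T_{lj}\,\sigma_j\otimes\sigma_l\Bigr),
\end{equation}
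where $T$ is a real $3\times3$-matrix such that $\rho_T\succeq0$.
They are called \emph{$T$-states}.
Up to local unitaries they are the Bell-diagonal states.

For projective measurements, the steerable $T$-states were determined in \cite{JHAZW,NV}.
For POVMs, the Werner states $T=-tI$ have a long history \cite{Wer,Bar,NMVJ}.
Their threshold $t=\frac12$ was established by Zhang and Chitambar \cite{ZC} and by Renner \cite{Ren}, and Werner states of higher dimension were recently treated in \cite{ZCh}.
The preprint \cite{Dir} passes from projective measurements to POVMs with three outcomes for an explicit family of two-qubit models.
Extreme qubit POVMs, however, can have four outcomes.
As far as we know, the question has remained open for general $T$-states.

We now outline the results.
Section~\ref{prelim} fixes notation.
In Section~\ref{construction}, we attach to a POVM and a real weight vector a basis, in general not orthogonal, and explicit nonnegative quadratic polynomials.

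In Section~\ref{extension}, we combine these polynomials with a separation argument and obtain an extension theorem (Theorem~\ref{ext}).
It says that on a probability space with a sign symmetry, response functions for two outcomes always yield response functions for any number of outcomes.

Section~\ref{belldiagonal} contains our main result (Theorem~\ref{main}): the state $\rho_T$ has a model for all POVMs if and only if it has a model for projective measurements, and this holds if and only if
\begin{equation}\label{criterion}
 N(T):=\int_{S^2}|Te|\,\dif e\leq\frac12 .
\end{equation}
We deduce the corresponding criterion for joint measurability (Corollary~\ref{jm}).

Section~\ref{lhv} is about local hidden variables.
It was shown in \cite{Loc} that POVMs do not change the Bell locality threshold of two-qubit Werner states.
The first step there is an extension of projective models to POVMs on one side.
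We prove such a one-sided extension for every $T$-state (Theorem~\ref{bell}).

In Section~\ref{planar}, we drop all assumptions on the state and its dimensions, and answer the question affirmatively when $g=2$ (Theorem~\ref{two}).
The conjecture of \cite{NNG} for arbitrary two-qubit states and all three Pauli matrices is not decided here.
Three examples are worked out in Section~\ref{examples}.

We shall use the following conventions:
\begin{itemize}
 \item $V$ is a nonzero finite-dimensional real Euclidean space, with scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$,
 \item $\dif e$ is the rotation invariant probability measure on a unit sphere,
 \item $n\cdot\sigma:=n_1\sigma_1+n_2\sigma_2+n_3\sigma_3$ for $n\in\dR^3$.
\end{itemize}

\section{Preliminaries}\label{prelim}
\begin{dfn}
A \emph{centered family} in $V$ is a finite family $(m_i,n_i)_{i=1}^k$ of numbers $m_i>0$ and vectors $n_i\in V$ such that
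\[
 |n_i|\leq1,\qquad\sum\nolimits_im_i=1,\qquad\sum\nolimits_im_in_i=0.
\]
\end{dfn}

Zero elements of a POVM can be ignored.
The POVMs on $\dC^2$ are then precisely the families
\begin{equation}\label{qubit}
 E_i=m_i(I+n_i\cdot\sigma),
\end{equation}
where $(m_i,n_i)$ is a centered family in $\dR^3$.
The nontrivial projective ones are $\frac12(I\pm u\cdot\sigma)$ with $|u|=1$.

\begin{dfn}
A \emph{symmetric probability space} is a probability space $(\Omega,\lambda)$ with a measure-preserving map $\iota\colon\Omega\to\Omega$ such that $\iota\circ\iota=\mathrm{id}$.
A function $h$ on $\Omega$ is \emph{even} if $h\circ\iota=h$ and \emph{odd} if $h\circ\iota=-h$.
\end{dfn}

An integrable odd function has integral zero.
Each probability space $(\Omega,\lambda)$ has a symmetric \emph{double} $(\tilde\Omega,\tilde\lambda)$.
It is the product of $(\Omega,\lambda)$ and the uniform distribution on $\{-1,1\}$, with $\iota(\omega,\varepsilon):=(\omega,-\varepsilon)$.
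For a function $h$ on $\Omega$ we set $\tilde h(\omega,\varepsilon):=\varepsilon h(\omega)$.
Then $\tilde h$ is odd, and for bounded measurable $h_1,h_2$ we have
\begin{equation}\label{double}
 \int\tilde h_1\tilde h_2\,\dif\tilde\lambda=\int h_1h_2\,\dif\lambda.
\end{equation}

In Section~\ref{planar} we use a standard reformulation of \eqref{model}; compare \cite{NMVJ,Jen}.
We say that a positive measure $\mu$ of compact support on $\dR^g$ \emph{realizes} a tuple $(y_1,\dotsc,y_k)$ of vectors of $\dR^{1+g}$ if $\mu=\sum_i\mu_i$ with positive measures $\mu_i$ such that $y_i=\int(1,x)\,\dif\mu_i(x)$.

\begin{lem}\label{measure}
A class of POVMs has a model if and only if there is a probability measure on $K$ which realizes $(L(E_1),\dotsc,L(E_k))$ for each POVM $(E_i)$ of the class.
\end{lem}
\begin{proof}
Given a model, let $\mu$ and $\mu_i$ be the images of $\lambda$ and $p_i\lambda$ under $X$.
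Conversely, take $\Omega=K$, $\lambda=\mu$, $X(x)=x$ and $p_i=\dif\mu_i/\dif\mu$.
\end{proof}

\section{Adapted bases and response polynomials}\label{construction}
In this section, $(m_i,n_i)_{i=1}^k$ is a centered family of \emph{unit} vectors which span $V$.
We put $r:=\dim V$ and fix real numbers $c_1,\dotsc,c_k$.

\begin{lem}\label{basis}
There is a basis $u_1,\dotsc,u_r$ of $V$, consisting of unit vectors, with the following property.
Write $n_i=\sum_a\nu_{ia}u_a$.
Then $\sum_im_i\nu_{ia}=0$ for all $a$, and for each of the two vectors $\gamma=(1,\dotsc,1)$ and $\gamma=(c_1,\dotsc,c_k)$ we have
\begin{align}
 \sum\nolimits_i\gamma_im_i\nu_{ia}\nu_{ib}&=0\quad\text{for }a\neq b,\label{offdiag}\\
 \sum\nolimits_i\gamma_im_i\sum\nolimits_a\nu_{ia}^2&=\sum\nolimits_i\gamma_im_i.\label{diag}
\end{align}
\end{lem}
\begin{proof}
Consider the two symmetric bilinear forms
\[
 Q_\gamma(x,y):=\sum\nolimits_i\gamma_im_i\langle n_i,x\rangle\langle n_i,y\rangle
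\]
on $V$.
The form with $\gamma=(1,\dotsc,1)$ is positive definite, because the $n_i$ span $V$.
By the spectral theorem, $V$ has a basis $w_1,\dotsc,w_r$ which is orthogonal for both forms.
Let $u_1,\dotsc,u_r$ be the dual basis, that is, $\langle u_a,w_b\rangle=\delta_{ab}$.
Upon rescaling the vectors $w_a$ we can assume that $|u_a|=1$.

We have $\nu_{ia}=\langle n_i,w_a\rangle$.
Hence $\sum_im_i\nu_{ia}=\langle\sum_im_in_i,w_a\rangle=0$.
The left-hand side of \eqref{offdiag} is $Q_\gamma(w_a,w_b)$, which vanishes for $a\neq b$.
Finally, since $|n_i|=1$,
\[
 \sum_i\gamma_im_i=\sum_i\gamma_im_i|n_i|^2
 =\sum_{a,b}\langle u_a,u_b\rangle\sum_i\gamma_im_i\nu_{ia}\nu_{ib}.
\]
By \eqref{offdiag} only the terms with $a=b$ contribute, and $\langle u_a,u_a\rangle=1$.
This gives \eqref{diag}.
\end{proof}

With the coordinates $\nu_{ia}$ of Lemma~\ref{basis}, we define polynomials in $t\in\dR^r$ by
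\begin{equation}\label{defR}
 R_i(t):=\frac{m_i}{2}\Bigl[\Bigl(1+\sum\nolimits_a\nu_{ia}t_a\Bigr)^2+\sum\nolimits_a\nu_{ia}^2(1-t_a^2)\Bigr].
\end{equation}
Let $R_i^+$ and $R_i^-$ denote the even and the odd part of $R_i$.

\begin{lem}\label{poly}
\begin{enumerate}[(a)]
 \item\label{poly.a} $R_i\geq0$ on $[-1,1]^r$, and $\sum_iR_i=1$.
 \item\label{poly.b} $R_i^-(t)=m_i\sum_a\nu_{ia}t_a$.
 \item\label{poly.c} $\sum_ic_iR_i^+(t)=\sum_ic_im_i$ for all $t\in\dR^r$.
\end{enumerate}
\end{lem}
\begin{proof}
Nonnegativity is clear from \eqref{defR}.
Expanding the square we obtain \ref{poly.b} and
\[
 R_i^+(t)=\frac{m_i}{2}\Bigl[1+\sum\nolimits_a\nu_{ia}^2+\sum\nolimits_{a\neq b}\nu_{ia}\nu_{ib}t_at_b\Bigr].
\]
By \eqref{offdiag} and \eqref{diag}, we have $\sum_i\gamma_iR_i^+=\sum_i\gamma_im_i$ for both vectors $\gamma$.
This is \ref{poly.c}, and it also gives $\sum_iR_i^+=1$.
Since $\sum_im_i\nu_{ia}=0$, we have $\sum_iR_i^-=0$.
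Hence $\sum_iR_i=1$.
\end{proof}

\begin{rem}
The idea of simulating a qubit POVM from the signs of the hidden variable along suitably chosen axes is due to \cite{ZC,Ren}.
For Werner states, rotation invariance makes the signs along orthogonal axes uncorrelated.
For a general $T$-state they are correlated, and this changes the probabilities of the outcomes.
We therefore give up orthogonality and use the additional freedom to obtain \ref{poly.c}.
This identity holds pointwise, so no information on the correlations is needed.
\end{rem}

\section{The extension theorem}\label{extension}
All our results on $T$-states will be derived from the next theorem.

\begin{thm}\label{ext}
Let $(\Omega,\lambda)$ be a symmetric probability space and $\cG$ a set of odd square-integrable real functions on $\Omega$.
For each $h\in\cG$, let $\alpha_h$ be a linear functional on $V$.
Suppose that for each unit vector $u\in V$ there is an odd measurable function $f_u\colon\Omega\to[-1,1]$ such that
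\begin{equation}\label{hyp}
 \int f_uh\,\dif\lambda=\alpha_h(u)\quad\text{for all }h\in\cG.
\end{equation}
Then, for each centered family $(m_i,n_i)_{i=1}^k$ in $V$, there are measurable functions $p_1,\dotsc,p_k\geq0$ with $\sum_ip_i=1$ such that
\begin{align}
 \int p_i\,\dif\lambda&=m_i,\label{mass}\\
 \int p_ih\,\dif\lambda&=m_i\,\alpha_h(n_i)\quad\text{for all }h\in\cG.\label{moment}
\end{align}
\end{thm}
\begin{proof}
First we reduce to unit vectors.
If $|n_i|<1$, write $n_i=|n_i|v$ with $|v|=1$ and replace $(m_i,n_i)$ by the two pairs
\[
 \bigl(\tfrac12m_i(1+|n_i|),\,v\bigr),\qquad\bigl(\tfrac12m_i(1-|n_i|),\,-v\bigr).
\]
The new family is centered, and the sum of the functions for these two pairs serves for $(m_i,n_i)$.
So we can assume that $|n_i|=1$ for all $i$.
Passing to a subspace, we can also assume that the $n_i$ span $V$.

Let $\cP$ be the set of all $(p_1,\dotsc,p_k)\in L^2(\lambda)^k$ which satisfy $p_i\geq0$, $\sum_ip_i=1$ and \eqref{moment}.
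This set is convex, closed and bounded, hence weakly compact.
Therefore,
\[
 M:=\Bigl\{\Bigl(\int p_1\,\dif\lambda,\dotsc,\int p_k\,\dif\lambda\Bigr)\colon(p_1,\dotsc,p_k)\in\cP\Bigr\}
\]
is a compact convex subset of $\dR^k$.
We have to show that $m:=(m_1,\dotsc,m_k)$ belongs to $M$.

Let $c\in\dR^k$ be arbitrary.
Take the basis $u_1,\dotsc,u_r$ and the polynomials $R_i$ of Section~\ref{construction} for this vector $c$, and set
\[
 F:=(f_{u_1},\dotsc,f_{u_r}),\qquad p_i:=R_i\circ F.
\]
By Lemma~\ref{poly}\ref{poly.a}, we have $p_i\geq0$ and $\sum_ip_i=1$.
Since $F$ is odd, $R_i^+\circ F$ is even and $R_i^-\circ F$ is odd.
For $h\in\cG$ the function $(R_i^+\circ F)h$ is odd, so its integral vanishes.
From Lemma~\ref{poly}\ref{poly.b} and \eqref{hyp} we get
\[
 \int p_ih\,\dif\lambda
 =m_i\sum\nolimits_a\nu_{ia}\int f_{u_a}h\,\dif\lambda
 =m_i\sum\nolimits_a\nu_{ia}\alpha_h(u_a)
 =m_i\,\alpha_h(n_i).
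\]
Thus $(p_1,\dotsc,p_k)\in\cP$.
Further, by Lemma~\ref{poly}\ref{poly.c},
\[
 \sum\nolimits_ic_i\int p_i\,\dif\lambda
 =\int\sum\nolimits_ic_i\,(R_i^+\circ F)\,\dif\lambda
 =\sum\nolimits_ic_im_i.
\]

We have shown that for each $c\in\dR^k$ there is a point $x\in M$ with $\langle c,x\rangle=\langle c,m\rangle$.
In particular, $M$ is not empty, and no hyperplane separates $m$ strictly from $M$.
Since $M$ is compact and convex, it follows that $m\in M$.
After a change on a null set, the corresponding functions satisfy $p_i\geq0$ and $\sum_ip_i=1$ everywhere.
\end{proof}

\section{Steering of $T$-states}\label{belldiagonal}
We begin with a statement in which the dimension of the second party is arbitrary.

\begin{prop}\label{sym}
Let $q=2$.
Suppose that $K=-K$ and that there is a linear map $A\colon\dR^3\to\dR^g$ such that
\begin{equation}\label{symL}
 L(aI+n\cdot\sigma)=(a,An)\quad\text{for }a\in\dR,\ n\in\dR^3.
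\end{equation}
Then the following are equivalent:
\begin{enumerate}[(i)]
 \item\label{sym.i} There is a model for all POVMs.
 \item\label{sym.ii} There is a model for all projective measurements.
 \item\label{sym.iii} There are a probability space $(\Omega,\lambda)$, a measurable map $X\colon\Omega\to K$ and, for each unit vector $u\in\dR^3$, a measurable function $f_u\colon\Omega\to[-1,1]$ such that $\int f_uX\,\dif\lambda=Au$.
\end{enumerate}
\end{prop}
\begin{proof}
\ref{sym.i}$\to$\ref{sym.ii} is trivial.

\ref{sym.ii}$\to$\ref{sym.iii}:
Let $p_\pm$ be the functions in \eqref{model} for the measurement $\frac12(I\pm u\cdot\sigma)$.
By \eqref{symL} we have $\int p_\pm X\,\dif\lambda=\pm\frac12Au$.
Set $f_u:=p_+-p_-$.

\ref{sym.iii}$\to$\ref{sym.i}:
We pass to the double of $(\Omega,\lambda)$.
The map $\tilde X$ takes values in $K$, because $K=-K$.
By \eqref{double} we have $\int\tilde f_u\tilde X\,\dif\tilde\lambda=Au$.
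Hence Theorem~\ref{ext} applies to the set $\cG$ of coordinates of $\tilde X$.
For a POVM of the form \eqref{qubit} it yields functions $p_i\geq0$ with sum $1$ such that
\[
 \int p_i\,(1,\tilde X)\,\dif\tilde\lambda=m_i(1,An_i)=L(E_i).
\]
Since $(\tilde\Omega,\tilde\lambda,\tilde X)$ does not depend on the POVM, it is a model for all POVMs.
\end{proof}

The next lemma is the criterion of \cite{JHAZW,NV} for projective measurements.
We include a short proof.
Note that $N(T)$, defined in \eqref{criterion}, depends only on the singular values of $T$, so that $N(T)=N(T^\trn)$.

\begin{lem}\label{proj}
Let $K$ be the unit ball of $\dR^3$ and let $A=T$ be a real $3\times3$-matrix.
Then condition \ref{sym.iii} of Proposition~\ref{sym} holds if and only if $N(T)\leq\frac12$.
\end{lem}
\begin{proof}
For $x\in\dR^3$ and $|u|=1$ we have
\begin{equation}\label{sphere}
 \int_{S^2}|\langle e,x\rangle|\,\dif e=\frac{|x|}{2},\qquad
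 \int_{S^2}\sgn\langle u,e\rangle\,e\,\dif e=\frac u2.
\end{equation}
Suppose that \ref{sym.iii} holds.
For $e\in S^2$, choose a unit vector $u$ with $\langle e,Tu\rangle=|T^\trn e|$.
Then
\[
 |T^\trn e|=\int f_u\langle e,X\rangle\,\dif\lambda\leq\int|\langle e,X\rangle|\,\dif\lambda.
\]
Integration over $e$ gives $N(T)\leq\frac12\int|X|\,\dif\lambda\leq\frac12$.

Conversely, suppose that $N:=N(T)\leq\frac12$.
The case $T=0$ is trivial.
Otherwise, on $\Omega:=\{e\in S^2\colon Te\neq0\}$ we define
\[
 \dif\lambda(e):=\frac{|Te|}{N}\,\dif e,\qquad
 X(e):=2N\,\frac{Te}{|Te|},\qquad
 f_u(e):=\sgn\langle u,e\rangle.
\]
Then $\lambda$ is a probability measure and $|X|=2N\leq1$.
By \eqref{sphere},
\[
 \int f_uX\,\dif\lambda=2\,T\int_{S^2}\sgn\langle u,e\rangle\,e\,\dif e=Tu.\qedhere
\]
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
For each $T$-state $\rho_T$ the following are equivalent:
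\begin{enumerate}[(i)]
 \item $\rho_T$ has a local hidden state model for all POVMs.
 \item $\rho_T$ has a local hidden state model for all projective measurements.
 \item $\int_{S^2}|Te|\,\dif e\leq\frac12$.
\end{enumerate}
\end{thm}
\begin{proof}
Here $K$ is the unit ball of $\dR^3$.
From \eqref{defL} and \eqref{Tstate} we compute $L(aI+n\cdot\sigma)=(a,Tn)$.
So the assertion follows from Proposition~\ref{sym} and Lemma~\ref{proj}.
\end{proof}

\begin{rem}
Let $G$ be an invertible $2\times2$-matrix.
The same equivalence holds for the state proportional to $(I\otimes G)\rho_T(I\otimes G)^*$, whose second marginal can be any invertible density matrix.
Indeed, in a model one replaces each hidden state $\tau$ by $G\tau G^*$ and absorbs its trace in the measure.
This operation is reversible and does not change the functions $p_i$.
\end{rem}

A class of POVMs is \emph{jointly measurable} if there is a normalized positive matrix-valued measure $\Gamma$ such that each POVM of the class has the form $(\int p_i\,\dif\Gamma)_i$ with $p_i\geq0$ and $\sum_ip_i=1$.
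The trace-preserving unital positive maps on the $2\times2$-matrices, among them all unital qubit channels, are the maps
\[
 \Lambda_T(aI+n\cdot\sigma):=aI+(Tn)\cdot\sigma,\qquad\|T\|\leq1.
\]

\begin{cor}\label{jm}
The images under $\Lambda_T$ of all qubit POVMs are jointly measurable if and only if the images of all projective measurements are, and this holds if and only if $N(T)\leq\frac12$.
\end{cor}
\begin{proof}
Each normalized positive $2\times2$-matrix-valued measure can be written as $\dif\Gamma=(I+X\cdot\sigma)\,\dif\lambda$, where $\lambda=\frac12\tr\Gamma$ is a probability measure and $|X|\leq1$.
The equation $\Lambda_T(E_i)=\int p_i\,\dif\Gamma$ is then \eqref{model} for the map $L(aI+n\cdot\sigma):=(a,Tn)$.
Conversely, in a model for this map $L$, summation over $i$ gives $\int X\,\dif\lambda=0$, so the model defines a normalized measure $\Gamma$.
The proof of Proposition~\ref{sym} used $L$ only through \eqref{symL}.
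Hence it applies here, and Lemma~\ref{proj} completes the proof.
\end{proof}

\section{Local hidden variables}\label{lhv}
Suppose now that each party performs POVMs from a given class.
A \emph{local hidden variable model} is a probability space $(\Omega,\lambda)$ together with functions $p_i\geq0$ of sum $1$ for each POVM $(E_i)$ of the first party, and functions $p_j'\geq0$ of sum $1$ for each POVM $(E_j')$ of the second party, such that
\[
 \tr\rho(E_i\otimes E_j')=\int p_ip_j'\,\dif\lambda.
\]

\begin{thm}\label{bell}
Suppose that $\rho_T$ has a local hidden variable model for projective measurements on both sides.
Then it has one for all POVMs on the first side and all projective measurements on the second side.
\end{thm}
\begin{proof}
Let $f_u$ and $h_v$ be the differences of the two functions for the measurements $\frac12(I\pm u\cdot\sigma)$ of the first party and $\frac12(I\pm v\cdot\sigma)$ of the second party.
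Then $|f_u|\leq1$, $|h_v|\leq1$ and $\int f_uh_v\,\dif\lambda=\langle v,Tu\rangle$.
By \eqref{double}, Theorem~\ref{ext} applies on the double of $(\Omega,\lambda)$ to the set $\cG:=\{\tilde h_v\colon|v|=1\}$.
For a POVM \eqref{qubit} it gives functions $p_i$, independent of $v$, such that
\[
 \int p_i\,\frac{1\pm\tilde h_v}{2}\,\dif\tilde\lambda
 =\frac{m_i}{2}\bigl(1\pm\langle v,Tn_i\rangle\bigr)
 =\tr\rho_T\Bigl(E_i\otimes\frac{I\pm v\cdot\sigma}{2}\Bigr)
\]
for all unit vectors $v$.
This is the required model.
\end{proof}

\section{The case of two observables}\label{planar}
In this section $\rho$, $q$ and $d$ are arbitrary, and $g=2$.
Symmetry is replaced by a property of the plane: a convex roof over a polygon is bent only along diagonals.
This is the polygonal form of a familiar fact about pleated surfaces \cite{EM}.
A related reduction to two outcomes, for Bell inequalities in which one party has two binary measurements, is due to Pironio \cite{Pir}.

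We write $\hat x:=(1,x)$ for $x\in\dR^2$, and $t^+:=\max\{t,0\}$.

\begin{lem}\label{polygon}
Let $v_1,\dotsc,v_s$ be the vertices of a convex polygon $\Pi\subseteq\dR^2$ with nonempty interior.
Let $w_1,\dotsc,w_s\geq0$ and
\[
 Z:=\Bigl\{\sum\nolimits_jt_j\hat v_j\colon0\leq t_j\leq w_j\Bigr\}.
\]
Suppose that $y_1,\dotsc,y_k\in\dR^3$ satisfy $\sum_iy_i=\sum_jw_j\hat v_j$ and $\sum_{i\in S}y_i\in Z$ for all subsets $S$ of $\{1,\dotsc,k\}$.
Then $\sum_jw_j\delta_{v_j}$ realizes $(y_1,\dotsc,y_k)$.
\end{lem}
\begin{proof}
The tuples realized by this measure form a polytope in $(\dR^3)^k$.
Let $z_1,\dotsc,z_k$ be linear functionals on $\dR^3$ and put $\varphi_j:=\max_iz_i(\hat v_j)$.
The support function of the polytope has the value $\sum_jw_j\varphi_j$ at $(z_1,\dotsc,z_k)$.
So it suffices to prove that
\begin{equation}\label{goal}
 \sum\nolimits_iz_i(y_i)\leq\sum\nolimits_jw_j\varphi_j.
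\end{equation}

Consider the convex function
\[
 \psi(x):=\min\Bigl\{\sum\nolimits_j\theta_j\varphi_j\colon\theta_j\geq0,\ \sum\nolimits_j\theta_j\hat v_j=\hat x\Bigr\},\qquad x\in\Pi.
\]
We have $\psi(x)\geq z_i(\hat x)$ for all $i$, and $\psi(v_j)=\varphi_j$, because $v_j$ is a vertex.
The graph of $\psi$ is the lower boundary of the convex hull of the points $(v_j,\varphi_j)$.
Hence $\psi$ is affine on the cells of a subdivision of $\Pi$ whose vertices are among the $v_j$.
The interior edges of this subdivision are pairwise non-crossing diagonals $D_1,\dotsc,D_r$ of $\Pi$.

For each $D_a$, subtract the affine function of one adjacent cell from that of the other, and write the difference as $\ell_a(\hat x)$ with $\ell_a$ linear.
It vanishes on $D_a$, and by convexity $\ell_a(\hat x)^+$ has the same jump of the gradient across $D_a$ as $\psi$.
Each diagonal cuts $\Pi$ into two parts and crosses no other diagonal of the subdivision.
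Therefore $\psi(x)-\sum_a\ell_a(\hat x)^+$ is given by the same affine function on any two adjacent cells.
Thus there is a linear functional $\ell_0$ such that
\begin{equation}\label{hinge}
 \psi(x)=\ell_0(\hat x)+\sum\nolimits_{a=1}^r\ell_a(\hat x)^+\quad\text{for }x\in\Pi.
\end{equation}

Since $y_i\in Z$, the vector $y_i$ is a nonnegative multiple of some $\hat x$ with $x\in\Pi$.
So \eqref{hinge} yields $z_i(y_i)\leq\ell_0(y_i)+\sum_a\ell_a(y_i)^+$.
Put $S_a:=\{i\colon\ell_a(y_i)>0\}$.
Because $\sum_{i\in S_a}y_i\in Z$, we have
\[
 \sum\nolimits_i\ell_a(y_i)^+=\ell_a\Bigl(\sum\nolimits_{i\in S_a}y_i\Bigr)\leq\sum\nolimits_jw_j\,\ell_a(\hat v_j)^+.
\]
Also, $\sum_i\ell_0(y_i)=\sum_jw_j\ell_0(\hat v_j)$.
Adding these relations and using \eqref{hinge} at the vertices, we obtain \eqref{goal}.
\end{proof}

\begin{thm}\label{two}
Let $\rho$ be a state on $\dC^q\otimes\dC^d$ and let $g=2$.
If there is a model for all projective measurements with two outcomes, then there is a model for all POVMs.
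\end{thm}
\begin{proof}
Let $\mu$ be a measure as in Lemma~\ref{measure} for the measurements $(P,I-P)$, where $P$ is a projection.
Fix a convex polygon $\Pi\supseteq K$ with nonempty interior and vertices $v_1,\dotsc,v_s$.
A triangulation of $\Pi$ gives continuous functions $\theta_j\geq0$ on $\Pi$ with $\sum_j\theta_j(x)\hat v_j=\hat x$.
Set $w_j:=\int\theta_j\,\dif\mu$, and define $Z$ as in Lemma~\ref{polygon}.

For a projection $P$ there is a measure $\mu'$ with $0\leq\mu'\leq\mu$ such that
\[
 L(P)=\int\hat x\,\dif\mu'=\sum\nolimits_j\Bigl(\int\theta_j\,\dif\mu'\Bigr)\hat v_j\in Z.
\]
Likewise, $L(I)=\sum_jw_j\hat v_j$.
Each matrix $E$ with $0\preceq E\preceq I$ is a convex combination of projections, so $L(E)\in Z$.
Hence, for each POVM $(E_i)$, the vectors $y_i:=L(E_i)$ satisfy the assumptions of Lemma~\ref{polygon}.
Thus the probability measure $\mu_\Pi:=\sum_jw_j\delta_{v_j}$ realizes $(L(E_i))_i$ for every POVM.

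Now choose polygons $\Pi_l\supseteq K$ contained in the $\frac1l$-neighborhood of $K$.
A subsequence of $(\mu_{\Pi_l})$ converges weakly to a probability measure $\mu_\infty$ on $K$.
For a fixed POVM, we pass to a further subsequence along which each summand in the realizing decomposition of $\mu_{\Pi_l}$ converges.
All supports lie in one compact set, so the limits have the same moments, and their sum is $\mu_\infty$.
Therefore $\mu_\infty$ realizes $(L(E_i))_i$ for every POVM, and Lemma~\ref{measure} gives the assertion.
\end{proof}

\section{Three examples}\label{examples}
\begin{exm}
Let $\Psi$ be the singlet state.
For $\frac12\leq p<1$ we consider the state
\[
 \rho=p\,\Psi+\frac{1-p}{2}\bigl(|00\rangle\langle00|+|11\rangle\langle11|\bigr)
\]
of rank three.
It is the $T$-state with $T=\operatorname{diag}(-p,-p,1-2p)$, and it is entangled for $p>\frac12$.
We have
\[
 N(T)=\int_0^1\sqrt{p^2(1-z^2)+(2p-1)^2z^2}\,\dif z,
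\]
which increases with $p$.
Evaluating the integral, we find from Theorem~\ref{main} that $\rho$ has a model for all POVMs if and only if
\[
 2p-1+\frac{p^2}{\sqrt{(1-p)(3p-1)}}\,\arccos\frac{2p-1}{p}\leq1.
\]
The threshold is $p\approx0.607$.
For comparison, $T=-tI$ gives $N(T)=|t|$, so Theorem~\ref{main} also contains the threshold $\frac12$ of \cite{ZC,Ren}.
\end{exm}

\begin{exm}
Let $g\geq2$ and let $B_1,\dotsc,B_g$ be anticommuting Hermitian unitary $d\times d$-matrices.
They have trace zero, and $K$ is the unit ball of $\dR^g$.
Let
\[
 \rho=\eta\,\Phi+(1-\eta)\,d^{-2}I,\qquad0\leq\eta\leq1,
\]
where $\Phi$ is the standard maximally entangled state on $\dC^d\otimes\dC^d$.
For a POVM $(E_i)$ on $\dC^d$ we have $L(E_i)=m_i(1,\eta n_i)$.
Here $m_i=d^{-1}\tr E_i$, and $n_i\in K$ is the point of the state $E_i^\trn/\tr E_i$.
The family $(m_i,n_i)$ is centered in $\dR^g$.
Put
\[
 \kappa_g:=\int_{S^{g-1}}|e_1|\,\dif e=\frac{\Gamma(g/2)}{\sqrt\pi\,\Gamma((g+1)/2)}.
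\]
If $\eta\leq\kappa_g$, we apply Theorem~\ref{ext} to the coordinates of $X(e):=\eta\kappa_g^{-1}e$ on $S^{g-1}$, with $\iota(e)=-e$ and $f_u(e)=\sgn\langle u,e\rangle$.
This gives a model for all POVMs.
Conversely, in any model the projective measurement of $\sum_lu_lB_l^\trn$, where $|u|=1$, gives $\eta\leq\int|\langle u,X\rangle|\,\dif\lambda$.
Averaging over $u$ yields $\eta\leq\kappa_g$.
So $\kappa_g$ is the exact threshold, for POVMs as well as for projective measurements.
\end{exm}

\begin{exm}
Let $W$ be a standard Gaussian vector in $V$ and set $X:=\sqrt{\pi/2}\,W$.
Then $\mathbb{E}[\sgn\langle u,W\rangle\,X]=u$ for $|u|=1$.
By Theorem~\ref{ext}, for each centered family there are functions $p_i\geq0$ of sum $1$ with $\mathbb{E}p_i=m_i$ and $\mathbb{E}[p_iX]=m_in_i$.
Jensen's inequality now gives
\[
 \sum\nolimits_im_i\,\varphi(n_i)\leq\mathbb{E}\,\varphi\bigl(\sqrt{\pi/2}\,W\bigr)
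\]
for each convex function $\varphi$ on $V$.
The constant does not depend on $\dim V$.
It cannot be lowered, as the family $(\frac12,\pm u)$ and the function $\varphi=|\langle u,\cdot\rangle|$ show.
\end{exm}

\end{document}
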